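# Depinning in the quenched Kardar-Parisi-Zhang class: Dynamical mappings beyond two dimensions, and a proof that z > 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quenched Kardar-Parisi-Zhang (qKPZ) equation, anharmonic depinning and the Tang-Leschhorn automaton are believed to form one universality class. The known exact mappings concern blocking configurations, and for quartic elasticity they stop at dimension $d=2$. We construct mappings for the entire time evolution. For a suitable disorder, the interface, moving in continuous time and height, stays between two copies of the automaton whose clocks differ by a constant factor. This holds for quartic elasticity in $d\le6$, for the qKPZ equation in $d\le8$, and for higher anharmonicities in every dimension. In $d=1$ an arbitrarily weak non-linearity suffices. We then prove that in $d=1$ a critical avalanche needs a time of at least $\ell^{1+\varepsilon}$ to spread over a distance $\ell$, up to a stretched-exponentially small probability. This disproves the conjecture $z=1$ for all these models.

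## I. Introduction

A wetting front in paper, a reaction front in a porous medium and a domain wall in a dirty magnet all stay at rest until the driving force reaches a threshold. Near this threshold they move in avalanches. An avalanche of lateral extension $\ell$ has a height of order $\ell^\zeta$ and a duration of order $\ell^z$. When the local force is non-linear in the slope, one expects the exponents of the qKPZ class [1]. Its standard representatives are the qKPZ equation, anharmonic depinning (aDep) [2], and the automaton of Tang and Leschhorn (TL92) [3].

Mukerjee, Bonachela, Muñoz and Wiese [4] showed that an automaton version of quartic aDep has the blocking configurations of TL92 for $d\le2$. In $d=3$ their argument needs a sextic term, and their simulations suggest that the two models may differ. Their mapping for qKPZ is restricted to $d=1$ and is partly heuristic. For the dynamics they obtain only $z_{\rm TL92}\ge z_{\rm aDep}$. A static mapping with continuous heights, based on narrow traps, was given for $d=1$ in Ref. [5].

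The value of $z$ is itself disputed. Havlin *et al.* [6] identified durations with lengths of shortest paths, and argued that $z=1$ in $d=1$. Ref. [4] measured $z=1.10(2)$ and pointed to changes of direction of the avalanche as the cause. One-loop field theory gives $z\approx1.27$ [7], and the question was revisited numerically in Ref. [8]. Rigorous work on the corresponding shortest paths concerns the non-critical phase [9]. We know of no earlier proof that $z\neq1$.

Our first result is a mapping of trajectories. It gives equality of the static and dynamical exponents, and it covers $d=3$ and $d=4$. As in Ref. [4], the disorder is chosen for the purpose; we do not treat Gaussian disorder.

Our second result is that $z>1$ in $d=1$. The strategy of gaining a factor in length at each scale is due to Aizenman and Burchard [10]. Their argument for isotropic percolation does not apply directly, since here only horizontal backtracking adds a significant length. The new step is to show that a path which avoids backtracking loses height at a definite rate.

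Section II defines the models and section III gives the mappings. Section IV treats the dynamical exponent. Estimates on directed percolation are proved in the Appendix.

## II. Models

### A. TL92

Fix $s=1$ or $s=\frac12$. The *cells* are the pairs $(x,h)$ with $x\in\mathbb Z^d$ and $h\in\mathbb Z+s\sum_ix_i$. Each cell is open or closed. A configuration $U$ selects one cell per site. It is *admissible* if neighboring heights differ by at most $s$, and *blocking* if in addition all its cells are closed.

We start from an admissible $U_0$ and update in parallel. A site advances by 1 if both of the following hold:

- (a) No neighbor lies more than $s$ below it.
- (b) Its cell is open, or some neighbor lies more than $s$ above it.

For $s=1$ this is TL92 as defined in Ref. [4]. The staggered version $s=\frac12$ is a tool. We write $U_k$ for the state after $k$ updates, and $\bar U_k$ for the state of the *free automaton*, in which rule (a) is dropped.

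Both automata preserve the order of configurations. Both keep neighboring heights within $s+1$: on a link of that length, the upper site waits in TL92, and the lower site advances in the free automaton.

### B. Anharmonic depinning and the qKPZ equation

On a torus of even side, consider real heights obeying

$$\partial_tu(x,t)=G(\delta_{\pm1},\dots,\delta_{\pm d})+F\big(x,u(x,t)\big),\qquad\delta_{\pm i}=u(x\pm e_i,t)-u(x,t).\tag{1}$$

The two cases of interest, with $c\ge0$ and $c_4,\lambda>0$, are

$$G_{\rm aDep}=\sum_j\big(c\,\delta_j+c_4\delta_j^3\big),\qquad G_{\rm qKPZ}=c\sum_j\delta_j+\lambda\sum_{i=1}^d\max(\delta_{+i},\delta_{-i},0)^2 .$$

The last term is the upwind discretization of $\lambda(\nabla u)^2$ [11].

Closed cells act as traps of strength $F_-$ and half-width $b$. More precisely, $F(x,\cdot)$ is any Lipschitz function with values in $[-F_-,F_+]$ which equals $-F_-$ at the closed cells of site $x$, and $F_+$ at distance at least $b$ from them. As in the mappings of Ref. [4], the driving enters through the pattern of closed cells.

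## III. Mappings

Everything in this section holds for every pattern of open and closed cells.

### A. The free automaton as a shortest-path problem

A *chain* is a sequence of cells built from three moves:

- an up move $(x,h)\to(x,h+1)$, allowed only if $(x,h)$ is open;
- a lateral move $(x,h)\to(y,h-s)$, with $y$ a neighbor of $x$;
- a down move $(x,h)\to(x,h-1)$.

Its *length* is the number of up and lateral moves. Such paths are known from diode-resistor percolation [12] and Lipschitz percolation [13]. The next lemma is an exact form of the idea of Ref. [6].

**Lemma 1.** $\bar U_k(x)\ge h$ if and only if a chain of length at most $k$ leads from $U_0$ to $(x,h)$.

**Proof.** Since neighboring heights differ by at most $s+1$, the update reads

$$\bar U_{k+1}(x)=\max\Big\{\bar U_k(x)+\mathbf 1\big[(x,\bar U_k(x))\text{ open}\big],\ \max_{y\sim x}\bar U_k(y)-s\Big\}.$$

Thus the cells on or below $\bar U_{k+1}$ are exactly those reached from $\bar U_k$ by a chain of length at most 1. Induction on $k$ concludes. ∎

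### B. Waiting costs a constant factor

**Lemma 2.** $U_k\le\bar U_k\le U_{4k}$.

**Proof.** The first inequality follows from order preservation. For the second, take a cell $(x,h)$ which the free automaton leaves at update $\sigma\ge1$. Put $j=h-U_0(x)<\sigma$ and $\theta=3\sigma+j\le4\sigma$. We show by induction on $\theta$ that TL92 has left this cell by time $\theta$. Cells below $U_0$ count as left at time 0.

Each of the following cells lies below $U_0$ or has a smaller $\theta$.

- The cell $(x,h-1)$. Both $\sigma$ and $j$ are smaller.
- The cell $(y,h-s-1)$, for each neighbor $y$. Here $\sigma$ is not larger, because links never exceed $s+1$, and $j$ is smaller, because $U_0$ is admissible.
- If $(x,h)$ is closed, the cell $(y,h+s)$ for the neighbor $y$ that pulled $x$. Here $\sigma$ is smaller by at least 1, and $j$ is larger by at most $2s\le2$.

TL92 has therefore left all of them by time $\theta-1$. At that time $x$ is either above $h$, or at $h$ with (a) and (b) satisfied. ∎

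### C. Mapping the equation of motion to the automaton

**Assumptions.**

- $G$ is locally Lipschitz and non-decreasing in each argument.
- For every position of the entry $s+1$,
$$G(s,\dots,s)<F_-<G(s+1,-s,\dots,-s).\tag{2}$$
- $F_++G(-s-1,\dots,-s-1)>0$.
- $U_0-b\le u(\cdot,0)\le U_0$ for an admissible $U_0$.

**Theorem I (mapping of trajectories).** There are $b_0,\tau_0,\tau_1>0$, depending only on $G$, $F_\pm$ and $s$, such that for $b\le b_0$ and all $x,t$,

$$U_{\lfloor t/\tau_1\rfloor}(x)-b\ \le\ u(x,t)\ \le\ U_{4\lceil t/\tau_0\rceil}(x).\tag{3}$$

**Proof.** We use Middleton's first-contact argument [14]: a barrier cannot be crossed if, at every contact, the relative velocity points strictly away from it.

*Lower bound.* By continuity there are $b_0<\frac12$ and $v>0$ with

$$G(s+1-2b_0,-s-2b_0,\dots,-s-2b_0)-F_-\ge v,\qquad G(-s-1,\dots,-s-1)+F_+\ge v .$$

Suppose $u\ge U_k-b$ at some time. At a contact with this barrier, $F=F_+$ and all $\delta_j\ge-s-1$. The velocity is positive, so the bound persists.

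Now let $x$ advance in the next update of the automaton, and put $h=U_k(x)$. By rule (a), all its neighbors satisfy $u\ge h-s-b$. As long as $u(x)\le h+1-b$, its velocity is therefore at least $v$ wherever $F=F_+$.

The only other case is that $(x,h)$ is closed and $|u(x)-h|<b$. Then one difference is at least $s+1-2b$ by rule (b), and the others are at least $-s-2b$. The velocity is again at least $v$. Hence $u\ge U_{k+1}-b$ after a time $\tau_1=1/v$.

*Upper bound.* Choose $\eta\in(0,1)$ with $G(s+\eta,\dots,s+\eta)<F_-$, and choose $v'>G(s+1,\dots,s+1)+F_+$. Put $\tau_0=\eta/v'$.

Suppose $u\le\bar U_k$ at time $t_0$. The barrier $\bar U_k+v'(t-t_0)$ cannot be crossed, so $u\le\bar U_k+\eta$ until time $t_0+\tau_0$.

A site that does not advance in the free automaton sits on a closed cell, and no neighbor is more than $s$ above it. If $u(x)$ touches $\bar U_k(x)$ during this interval, its velocity is at most $G(s+\eta,\dots,s+\eta)-F_-<0$. Hence $u\le\bar U_{k+1}$ until time $t_0+\tau_0$. This proves $u(t)\le\bar U_{\lceil t/\tau_0\rceil}$, and Lemma 2 gives Eq. (3). ∎

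### D. Mapping to TL92 in higher dimensions

Condition (2) is much weaker for $s=\frac12$ than for $s=1$. We exploit this by embedding TL92 in the staggered automaton.

Given a TL92 pattern, define a staggered one on a lattice twice as large. The cell $(2x,h)$ copies the cell $(x,h)$, and all other cells are closed. Start from any admissible $U_0'$ with $U'_0(2x)=U_0(x)$. One such choice is $U_0'(y)=\max_x[U_0(x)-\frac12\|y-2x\|_1]$.

**Theorem II (embedding).** Let the assumptions of Theorem I hold for this pattern, with $s=\frac12$ and initial configuration $U_0'$. Then the ordinary TL92 automaton $U$ satisfies

$$U_{\lfloor t/(8\tau_1)\rfloor}(x)-b\ \le\ u(2x,t)\ \le\ U_{4\lceil t/\tau_0\rceil}(x).$$

**Proof.** Primes denote the staggered automata. A lateral move on the coarse lattice equals two lateral moves on the fine one. By Lemma 1, $\bar U_k(x)\le\bar U'_{2k}(2x)$.

Conversely, a fine chain stays on or below $U_0'$ until its first up move, and it moves up only at sites of the form $2x$. Between sites $2x$ and $2x'$ it makes at least $2\|x-x'\|_1$ lateral moves, and so loses at least $\|x-x'\|_1$ in height. A coarse chain can thus imitate it with no greater length. This gives $\bar U'_k(2x)\le\bar U_k(x)$.

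By Lemma 2, $U_k(x)\le U'_{8k}(2x)$ and $\bar U'_k(2x)\le U_{4k}(x)$. Insert these into the two bounds obtained in the proof of Theorem I. ∎

The table gives the couplings for which condition (2) leaves a non-empty interval for $F_-$.

| model | $s=1$ (Theorem I) | $s=\frac12$ (Theorem II) |
|---|---|---|
| aDep | $(9-4d)\,c_4>(4d-3)\,c$ | $(7-d)\,c_4>4(d-1)\,c$ |
| qKPZ | $(4-d)\,\lambda>(4d-3)\,c$ | $(9-d)\,\lambda>8(d-1)\,c$ |

Quartic aDep thus maps to TL92 for $d\le6$, and qKPZ does so for $d\le8$, each on an open set of parameters. In any dimension one can use an odd power $\delta^k$ in place of $\delta^3$, with $3^k>4d-1$ and $c$ small. In $d=1$ every $c_4>0$ and every $\lambda>0$ works, and the interval closes exactly at the harmonic point.

When the automaton stops, $u$ ends within $b$ below its blocking configuration. The theorems then apply again to the next avalanche. Define the duration of an avalanche of Eq. (1) as the time needed to come this close to the final configuration. The models then have the same sequence of avalanches, with durations equal up to constant factors. Their exponents, including $\zeta$ and $z$, agree whenever they exist.

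### E. The qKPZ automaton with central differences

The heuristic step of Ref. [4] can also be removed for the one-dimensional automaton considered there. In it a site advances if $G+F>0$, where $F=\pm1$ on open and closed cells, and

$$G=\tfrac25(\delta_{+1}+\delta_{-1})+\tfrac18(\delta_{+1}-\delta_{-1})^2 .$$

For differences in $\{-2,\dots,2\}$, direct evaluation gives:

- $G\ge1.3$ if one difference equals 2;
- $G\le0.8$ if neither equals 2;
- $G\ge-0.8$ if neither equals $-2$.

By the first property, parallel updates never create a link longer than 2. By all three, a site advances whenever the TL92 rule says so, and only if the free rule does. The trajectory therefore lies between $U_k$ and $\bar U_k\le U_{4k}$.

## IV. The dynamical exponent in d = 1

### A. Connection to directed percolation

Take $d=1$ and $s=1$. Each cell carries an independent uniform variable $f(x,h)\in[0,1]$, and it is closed if $f(x,h)<p$.

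A *blocking path* is a blocking configuration over an interval of columns. The maximum and the minimum of two blocking paths over the same interval are blocking. Paths that exchange their order can therefore be spliced. Let $p_c\in(0,1)$ be the threshold for the existence of infinite blocking paths. Unless stated otherwise, $p=p_c$.

Consider a box with $n$ columns and $w$ rows.

- It is *spanned* if a blocking path inside it joins its first and last columns. Call this probability $H(n,w)$.
- It is *descended* if a blocking path inside it, read from left to right, leads from its top row to its bottom row. Call this probability $D(n,w)$.

The transverse scale of critical paths, expected to behave as $n^\zeta$, is

$$W_n=\min\{w:\ D(n,w)\le1/e\}\le n+1 .$$

It is non-decreasing in $n$. Below, $C$ and $\gamma$ denote large and small positive constants, independent of the scale, which may change from line to line. Numbered constants are fixed. *Dyadic* means a power of two.

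### B. Statement of the result

**Theorem III ($z>1$).**

**(A) Growth.** There is $\varepsilon>0$ such that TL92 at $p=p_c$, started from $U_0\equiv0$, satisfies

$$\mathbb E\,U_t(0)\le C\,W_{\lceil t^{1-\varepsilon}\rceil}.$$

**(B) Avalanches.** For each $\kappa>0$ there is $\varepsilon>0$ such that, for large $\ell$, the variables $f$ have the following property with probability at least $1-e^{-\ell^\varepsilon}$.

Let $p(h)$ be any non-decreasing threshold with $|p(h)-p_c|\le\ell^{-\kappa}$ for $|h|\le\ell$. Let $U_0$ be any admissible configuration through $(0,0)$ whose other cells are all closed. Open the cell $(0,0)$. Then no site with $|x|\ge\ell$ moves before time $\ell^{1+\varepsilon}$.

With $W_n\sim n^\zeta$ and $\mathbb E\,U_t\sim t^{\zeta/z}$, part (A) says that $z\ge1/(1-\varepsilon)$. Part (B) excludes $z=1$ for avalanche durations. It holds simultaneously for all $p(\cdot)$ and $U_0$, so these may depend on the history of the driving.

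The confining potential of Ref. [4] corresponds to $p(h)=m^2(h-h_0)$. The scaling relations of that work place its critical avalanches in the window of part (B) for any $\kappa<0.2$. We neither prove nor use those relations.

By Theorems I and II, both bounds carry over, up to constants, to Eq. (1) on a sufficiently long ring.

### C. Heights reached by chains

Let $I$ be a finite interval of columns. Define $A_I(x,x')$ as the greatest height in column $x'$ reached by a chain that starts at $(x,0)$ and stays in $I$.

A chain cannot pass from on or below a blocking path to above it. Since some row over $I$ is entirely closed, $A_I$ is finite. The function $A_I(x,\cdot)$ is admissible because of the lateral moves, and its cells are closed because of the up moves. Hence

$$A_I(x,x')=\min\{\phi(x'):\ \phi\text{ a blocking path over }I,\ \phi(x)\ge0\}.\tag{4}$$

Applying the reflection $h\to t-h$ to the event $A_I(x,x')\le t$ shows that

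$$A_I(x,x')\ \text{ and }\ A_I(x',x)\ \text{ have the same law.}\tag{5}$$

The best height at which a chain can leave a block of $n$ columns, and the mean loss of height, are

$$X_n=A_{[0,n-1]}(0,n-1)-1,\qquad\mu_n=-\mathbb E X_n .$$

Crossing $K$ blocks in turn, each time as high as possible, gives

$$X_{Kn}\ge\Sigma,\tag{6}$$

where $\Sigma$ is a sum of $K$ independent copies of $X_n$. In particular $\mu_{Kn}\le K\mu_n$.

**Lemma 3.**

1. $D(n,kW_n)\le e^{-k}$ and $W_{Kn}\le K\lceil1+\ln K\rceil W_n$. In particular $W_{2n}\le4W_n$.
2. $\mu_n\ge0$ and $H(n,CW_n)\ge0.8$. If $I$ has at most $n$ columns, then $\mathbb P(|A_I(x,x')|\ge t)\le Ce^{-t/(CW_n)}$.
3. $W_n\ge\sqrt n/C$.
4. There is $\gamma_1>0$ with $H(N,\lfloor\gamma_1W_N\rfloor)\le1-\gamma_1$ for all large dyadic $N$.

For oriented *bond* percolation, estimates of this kind and the upper bound (8) below are due to Duminil-Copin, Tassion and Teixeira [15]. A lower bound stronger than item 3 is given in Ref. [16]. TL92 is a site model with three neighbors, so we prove Lemma 3 in the Appendix.

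Call a dyadic $N$ *regular* if $W_{N/K}\le K^{-1/4}W_N$ for all dyadic $K\le N$. We count regular scales by a standard record argument. The scale $2^k$ is regular exactly when $g(k)=\log_2W_{2^k}-k/4$ equals its running maximum. By items 1 and 3, the increments of $g$ are at most $7/4$, and $g(k)\ge k/4-C$. Therefore

$$\#\{\text{regular }N\le2^k\}\ge k/7-C.\tag{7}$$

### D. Backtracking gains height

The next lemma shows that Eq. (6) loses a height of order $W_N$.

**Lemma 4.** There are a dyadic $K\ge4$ and $\gamma_2>0$ such that, for all large regular $N$,

$$K\mu_{N/K}-\mu_N\ge\gamma_2W_N .$$

**Proof.** Put $I=[0,N-1]$, $W=W_N$, $n=N/K$ and $q=\lfloor\gamma_1W/4\rfloor$. For large $N$ we have $q\ge\gamma_1W/5$. Call the $K$ multiples of $n$ in $I$ *grid columns*.

*A rise between two fixed columns.* Let $\phi$ be the maximum of the blocking paths $A_I(x,\cdot)$ over all grid columns $x$. Suppose that $A_I(x,x')<q$ for all pairs of grid columns. Then $0\le\phi<q$ at the grid columns.

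In that case $\phi$ spans $I\times[-q,2q)$, unless in one of the $K$ blocks it descends through the rows $[-q,0)$ or ascends through the rows $[q,2q)$. By item 1 and regularity, this exception has probability at most $2K\exp(1-\gamma_1K^{1/4}/5)$. This is below $\gamma_1/2$ for large $K$. By item 4, spanning has probability at most $1-\gamma_1$.

The supposition thus fails with probability at least $\gamma_1/2$. Some pair of grid columns therefore satisfies

$$\mathbb P\big(A_I(x,x')\ge q\big)\ge\pi:=\gamma_1/(2K^2).$$

*Zigzagging.* By Eq. (5), a chain can also rise by $q$ on its way back from $x'$ to $x$, with probability at least $\pi$. By item 2, it can go from column 0 to column $x$ with a loss of at most $CW$, with probability at least $\frac12$. The same holds from $x$ to $N-1$.

All these events increase with the set of open cells, so they are positively correlated [17]. Combining $k$ round trips with the two end pieces gives

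$$\mathbb P\big(X_N\ge2kq-C_1W\big)\ge\tfrac14\pi^{2k}.$$

*Comparison with $\Sigma$.* By item 2, $\mathbb E\,e^{X_n/(C_2W_n)}\le2$, with $C_2$ independent of $K$. Regularity then gives

$$\mathbb P(\Sigma\ge kq)\le2^K\exp\!\big(-k\gamma_1K^{1/4}/(5C_2)\big).$$

Fix $K$ so large that $\gamma_1K^{1/4}/(5C_2)>2\ln(1/\pi)$. Then fix $k$ so large that the last bound is below $\gamma_2:=\pi^{2k}/8$, and that $kq\ge(C_1+1)W$.

It follows that $X_N-\Sigma\ge W$ with probability at least $\gamma_2$. By Eq. (6) this difference is never negative, and its mean is $K\mu_n-\mu_N$. ∎

A consequence is that, for some $\gamma_3\in(0,1)$ and all $a\ge1$,

$$W_a\le Ca^{1-\gamma_3}.\tag{8}$$

To see this, note that $\mu_a/a$ is non-increasing along dyadic $a$. Since $\mu_N\le CW_N$, Lemma 4 shows that it drops by a fixed factor between $N/K$ and $N$ when $N$ is large and regular. By Eq. (7), $\mu_a\le Ca^{1-\gamma}$ for dyadic $a$.

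Lemma 4 now gives $W_N\le CN^{1-\gamma}$ at regular scales. By Eq. (7) there is a regular scale between $a^{1/7}/C$ and $a$. Item 1 then yields Eq. (8).

### E. Chains that keep their height are long

**Lemma 5.** There is $\varepsilon_0>0$ with the following property. Let $\Lambda$ be large, $\ell\ge\Lambda$ dyadic, and $p\ge p_c-\Lambda^{-3}$. Consider the chains from $(0,0)$ to column $\pm\ell$ that never go below the height $-\ell/(10\Lambda)$. Outside an event of probability $C(\ln\Lambda)\,e^{-\ell/(5\Lambda)}$, all of them have length greater than $\ell\Lambda^{\varepsilon_0}$.

**Proof.** By monotonicity we may take $p=p_c-\Lambda^{-3}$. It suffices to consider chains that visit no cell twice and stop on first reaching column $\pm\ell$.

For dyadic $a\le\ell$, cut the chain whenever it arrives at a column in $a\mathbb Z$ different from the last such column visited. Call the pieces *$a$-steps*, and let $V_a$ be $a$ times their number. Then

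$$\text{length}\ \ge V_1\ge V_2\ge V_4\ge\dots\ge V_\ell=\ell .\tag{9}$$

We show that $V$ gains a fixed factor around each large regular scale $N$.

*Step 1: exponential moments.* Put $n=N/K$, $W=W_N$ and $r=n/K'$, with $K'$ a dyadic constant. Define

$$Y=A_{(-r,r)}(0,0),\qquad Z=A_{[-n,n]}(0,n).$$

First work at $p_c$. Lemma 4 and $\mu_N\ge0$ give $\mathbb EX_n\le-\gamma_2W/K$. Item 2 and regularity give $\mathbb EY\le CW_{2r}\le\gamma_2W/(2K)$ once $K'$ is large.

The variables $X_n/W$, $Y/W$ and $Z/W$ have uniform exponential tails. Expanding to second order, we find constants $\alpha\in(0,1]$ and $\gamma_4>0$ such that, for $\vartheta=\alpha/W\le1$,

$$\mathbb Ee^{\vartheta X_n}\,\mathbb Ee^{\vartheta Y}\le1-\gamma_4,\qquad\mathbb Ee^{\vartheta Z}\le2,\tag{10}$$

with a fixed margin in both inequalities.

These bounds persist at $p=p_c-\Lambda^{-3}$ when $N\le\Lambda$ is large. Indeed, lowering $p$ changes a given box of $O(N^2)$ cells with probability $O(1/N)$. Hence $H(N,CW)>1-1/e$ still holds, which preserves the exponential upper tails on the scale $W$. By Eq. (4), each of the three variables, truncated at a fixed multiple of $W$, depends only on such a box. For small $\alpha$, the moments in Eq. (10) therefore change by $o(1)$ as $N\to\infty$.

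Fix a dyadic $K''\ge K$ with $(1-\gamma_4)^{K''}\le1/16$, and put $R=K''n$. We only use scales with $R\le\Lambda$. The ratio $R/r$ is a constant.

*Step 2: skeletons.* Call an $R$-step *straight* if it consists of exactly $R/r$ $r$-steps, which then all point in the same direction.

A straight $R$-step contains $K''$ $n$-steps. Cut each of them at its last visit to its starting column. The first part stays at distance less than $r$ from that column, so it is a chain of the kind defining $Y$. The second part is of the kind defining $X_n$, up to a reflection. An arbitrary $n$-step is of the kind defining $Z$.

Let $J$ be the number of straight $R$-steps, and $Q$ the number of $n$-steps inside the other $R$-steps. The *skeleton* of the chain lists these $J+Q$ items in order, with their type and direction. There are at most $4^{J+Q}$ skeletons for given $J$ and $Q$. We claim that for each of them

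$$\mathbb P\big(\text{a chain with this skeleton ends at height}\ge-\Delta\big)\le e^{\vartheta\Delta}\,16^{-J}\,2^{Q}.\tag{11}$$

The pieces of the chain use disjoint sets of open cells, so the splitting argument of van den Berg and Kesten [18] applies. Work in a finite region and let it grow afterwards. Replace the cells, one at a time, by independent copies, one copy for each piece. Keep the requirement that no unreplaced open cell is used by two pieces.

A replacement cannot lower the probability. Given all other variables, if the event occurs exactly when the cell is open, then it can be realized with one particular piece using that cell. After the replacement it occurs whenever the copy belonging to that piece is open.

In the end each piece has its own independent medium. The best final height of a piece is non-decreasing in its initial height, and its medium is invariant in law under vertical shifts. The total rise is thus at most a sum of independent copies of $Y$, $X_n$ and $Z$. Markov's inequality and Eq. (10) give Eq. (11).

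*Step 3: gain at one scale.* Take $\Delta=\ell/(10\Lambda)$, and sum Eq. (11) over all skeletons with $J\ge\ell/(2R)$ and $Q\le J/3$:

$$e^{\Delta}\sum_{J\ge\ell/(2R)}4^{-J}\sum_{Q\le J/3}8^Q\ \le\ 3e^{\Delta}\,2^{-\ell/(2R)}\ \le\ 3e^{-\ell/(5\Lambda)} .$$

Exclude this event, and let $M=V_R/R$ be the number of $R$-steps. We have $\ell/R\le M\le J+Q$, and either $J<M/2$ or $J<3Q$. In both cases $Q\ge M/4$.

A non-straight $R$-step consists of $R/r+i$ $r$-steps with $i\ge2$. It therefore contains at most $iR/r$ $n$-steps. The excesses $i$ add up to $(V_r-V_R)/r$, so this quantity is at least $Qr/R$. Hence

$$V_r\ge\Big(1+\frac{r^2}{4R^2}\Big)V_R .\tag{12}$$

*Step 4: all scales.* By Eq. (7) we can choose at least $\gamma\ln\Lambda$ large regular scales whose intervals $[r,R]$ are disjoint and lie below $\Lambda$. Multiplying the inequalities (12) and using Eq. (9) proves the lemma. ∎

### F. Proof of Theorem III

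**(A)** Let $t$ be large. Take a dyadic $\ell$ between $t^{1-\varepsilon}/16$ and $t^{1-\varepsilon}/8$, and put $\Lambda=\sqrt\ell$. Choose $\varepsilon$ so small that $\ell\Lambda^{\varepsilon_0}\ge t$.

By Lemma 1, the cell $(0,\bar U_t(0))$ is reached by a chain of length at most $t$. Start this chain at its last visit to row 0, which is at some $|x|\le t$. It then never goes below row 0.

Apply Lemma 5 to these $2t+1$ starting points. Outside an event of probability $o(1/t)$, the chain stays within distance $\ell$ of its start, hence in the columns $|x|<2\ell$. It cannot pass the first spanned box stacked above row 0 over these columns. By item 2, the top of that box has mean height at most $CW_{4\ell}$. On the exceptional event we use $\bar U_t\le t$. Since $U_t\le\bar U_t$, part (A) follows.

**(B)** We may assume $\kappa\le1$. We first show that $U_0$ is nearly level. Put $n=\lceil\ell^{\kappa/3}\rceil$ and $k=\lceil n^{\gamma_3/2}\rceil$. At density $p_c+\ell^{-\kappa}$,

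$$D(n,W_n)\le1/e+n(n+1)\ell^{-\kappa}\le\tfrac12 .$$

Outside an event of probability $C\ell^22^{-k}$, no box with $n$ columns and $kW_n$ rows that meets the square $|x|,|h|\le\ell$ is descended or ascended at this density. Inside the square, $U_0$ is a blocking path at this density on either side of the origin. With Eq. (8) we obtain

$$U_0(x)\ge-C\,\frac\ell n\,kW_n\ge-C\ell\,n^{-\gamma_3/2}\qquad\text{for }|x|\le\ell .\tag{13}$$

Suppose that a site with $|x|\ge\ell$ has moved by time $T$. By Lemmas 1 and 2, a chain of length at most $T$ leads from $U_0$ to a cell above $U_0(x)$. The only move that crosses $U_0$ upwards is the up move at $(0,0)$. After its last use, the chain runs from $(0,1)$ to column $x$ strictly above $U_0$.

Let $\ell'$ be the largest dyadic number not exceeding $\ell$, and stop the chain at column $\pm\ell'$. The open cells it uses are also open at density $p_c-\ell^{-\kappa}$.

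Put $\Lambda=n^{\gamma_3/4}$, so that $\Lambda^{-3}\ge\ell^{-\kappa}$. By Eq. (13), for large $\ell$ the chain never drops by more than $\ell'/(10\Lambda)$. Lemma 5 gives $T>\ell'\Lambda^{\varepsilon_0}\ge\ell^{1+\varepsilon}$ for small $\varepsilon$. Both exceptional events depend only on $f$, and their total probability is below $e^{-\ell^\varepsilon}$ for small $\varepsilon$. ∎

## V. Conclusion

We mapped the time evolution of quartic depinning for $d\le6$, and of the qKPZ equation for $d\le8$, onto TL92. In particular, there is a quartic model in $d=3$ with exactly the exponents of TL92. If the difference observed in Ref. [4] survives at large scales, then quartic depinning must itself have several classes, depending on the disorder.

In $d=1$ we proved that $z>1$. An avalanche that never turns back loses height linearly, whereas a critical interface is level on large scales. The avalanche must therefore backtrack on a positive fraction of all scales.

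Three questions remain open. Our $\varepsilon$ is very small, so it does not confirm the measured value $z=1.10(2)$. We have not proved that the exponents exist, although our inequalities do not require this. Finally, the mappings use narrow traps of one strength placed on a lattice, and universality for general disorder is still unproved.

## Appendix: Proof of Lemma 3

**Item 1.** A descent through $kW_n$ rows contains descents of $k$ disjoint boxes with $W_n$ rows. These are independent, which gives the first bound.

Next cut a box with $Kn$ columns and $KkW_n$ rows into $K$ groups of columns and $K$ bands of rows, counted from the left and from the top. Given a descending path, take the least $i$ such that it reaches the bottom of band $i$ within the first $i$ groups. The path then descends band $i$ inside group $i$. Thus $D(Kn,KkW_n)\le Ke^{-k}$, and we take $k=\lceil1+\ln K\rceil$.

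**Item 2.** We have $X_n\ge-n$, and $X_n$ is bounded above by the height of the first closed row, which has a geometric tail. Each event $X_n\le t$ depends on finitely many cells. So $\mathbb EX_n$ is continuous in $p$.

Suppose $\mathbb EX_n>0$ at $p_c$. Then it is also positive at some $p>p_c$, where Eq. (6) gives $X_{Kn}\to+\infty$ almost surely. By Eq. (4), every infinite blocking path from the origin has $\phi(Kn-1)\to+\infty$. By reflection symmetry it also has $\phi(Kn-1)\to-\infty$. No such path exists, which contradicts $p>p_c$. Hence $\mu_n\ge0$.

The lower tail of $A_I$ follows from Eq. (4) and item 1. It gives $\mathbb EX_n^+\le\mathbb EX_n^-\le CW_n$. By Markov's inequality, with probability at least $0.9$ the path $A_{[0,n-1]}(0,\cdot)$ ends at height at most $t=C_3W_n$. It starts at height at least 0.

This path stays in the rows $[-3W_n,t+3W_n]$, unless it descends the $3W_n$ rows just below 0 or those just above $t$. Therefore $H(n,CW_n)\ge0.9-2e^{-3}>0.8$. The upper tail of $A_I$ follows by stacking independent boxes of this size above row 0.

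**Item 3.** We combine Durrett's coupling inequality [19] with an orthogonal projection, as is also done in Ref. [16].

Let $B_j$ be the set of final heights of blocking paths over $[0,j]$ with $\phi(0)\ge0$. The lowest height that can belong to $B_j$ is $y=\min B_{j-1}-1$, or $y=0$ if $j=0$. It is determined by the earlier columns.

For a set $B$ of heights in column $j$, let $\rho(B)$ be the lowest height in column $n-1$ reached from $B$ through closed cells of the later columns. Then $X_n+1=\rho(B_j)$ and $\rho(B\cup B')=\min\{\rho(B),\rho(B')\}$. For $B\subset(y,\infty)$ it follows that

$$\rho(B)-\rho(B\cup\{y\})=\big(\rho(B)-\rho(\{y\})\big)^+\ \ge\ \rho\big((y,\infty)\big)-\rho\big([y,\infty)\big).$$

The right-hand side has mean 1 by translation invariance.

Let $\chi_j$ be the centered indicator that the cell $(j,y)$ is open. The $n$ variables $\chi_j$ are orthogonal, with variance $p_c(1-p_c)$. The inequality above gives $\mathbb E[X_n\chi_j]\ge p_c(1-p_c)$. By Bessel's inequality, $\operatorname{Var}X_n\ge np_c(1-p_c)$. By item 2, $\operatorname{Var}X_n\le CW_n^2$.

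**Item 4.** We use the following result [19, 20]. Site percolation on the oriented square lattice with a given finite range of dependence has an infinite oriented path with positive probability, provided each site is present with probability close enough to 1.

Suppose that $H(3n,w)$ and $D(n,2w)$ both exceed $1-\delta$. For $i+j$ even, declare $(i,j)$ present if

- the box $[2in,(2i+3)n)\times[jw,(j+1)w)$ is spanned;
- in the last $n$ of these columns, the rows $[(j-1)w,(j+1)w)$ are descended and the rows $[jw,(j+2)w)$ are ascended.

This event has probability greater than $1-3\delta$, and the same remains true slightly below $p_c$. The range of dependence does not depend on $n$ or $w$. Along an oriented path of present sites, the blocking paths can be spliced into one. For a small absolute constant $\delta$ this produces an infinite blocking path below $p_c$, which is impossible. The two probabilities therefore never both exceed $1-\delta$.

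Fix a dyadic $k$ with $(1-1/e)^k<\delta$. Put $a=N/(4k)$ and $w=\lfloor(W_a-1)/2\rfloor$. By definition of $W_a$ we have $D(a,2w)>1/e$, so $k$ independent trials give $D(ka,2w)>1-\delta$. Hence

$$H(N,w)\le H(3ka,w)\le1-\delta .$$

By items 1 and 3, $w\ge\gamma W_N$ for large $N$. ∎
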